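# Special pieces in good characteristic, and two larger slices in types F₄ and E₈

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu, Juteau, Levy and Sommers proved over $\mathbb C$ that the slice to the minimal orbit of a special piece is a quotient $V/H$ of a vector space by Lusztig's finite group. We extend this theorem in two directions. First, we prove it in every good characteristic, and deduce Lusztig's special pieces conjecture and the normality of special pieces in that generality. Second, for the two pieces with $H=S_4$ and $H=S_5$, we describe complex slices of dimensions 18 and 28, in place of 6 and 8. They are the quotients of the affine closure of $T^*(SL_n/U)$ by the Gelfand–Graev action of $S_n$.

## 1. Introduction

Let $G$ be a simple, simply connected algebraic group with Lie algebra $\mathfrak g$. We exclude type $A$, where every special piece is a single orbit. The special piece $\mathcal P$ of a special nilpotent orbit $\mathcal O$ is $\overline{\mathcal O}$ minus the closures of the smaller special orbits. It has a unique minimal orbit $\mathcal O_m$. Lusztig [Lu] attached to it a group $H=\prod_i S_{n_i}$. Write $\mathfrak h_{n-1}=\{x\in\mathbb A^n:\sum x_j=0\}$.

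### Known results

The best known results are the following two theorems over $\mathbb C$. We use both.

**(L) [FJLS, Main Theorem].** The intersection of $\mathcal P$ with a Slodowy slice at $\mathcal O_m$ is isomorphic to $V/H$, where
$$V=\bigoplus_i\mathfrak h_{n_i-1}\otimes E_i$$
and the $E_i$ are even-dimensional spaces with trivial $H$-action. The contracting $\mathbb G_m$-action on the slice corresponds to scalar multiplication on $V$. Two points of $V$ lie over the same orbit if and only if their stabilizers are conjugate.

Either all $n_i=2$, or there is a single summand $\mathfrak h_{n-1}\otimes E$ and we are in one of these cases:

- $n=3$ and $\mathcal O$ is one of the distinguished orbits $G_2(a_1)$, $E_7(a_5)$, $E_8(b_5)$;
- $n=3$ and $(\mathcal O,\mathcal O_m)=(D_4(a_1),\,2A_2+A_1)$ in $E_6$, $E_7$ or $E_8$;
- $n=3$ and $(\mathcal O,\mathcal O_m)=(D_4(a_1)+A_1,\,2A_2+2A_1)$ in $E_8$;
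- $n=4$ and $(\mathcal O,\mathcal O_m)=(F_4(a_3),\,A_2+\tilde A_1)$;
- $n=5$ and $(\mathcal O,\mathcal O_m)=(E_8(a_7),\,A_4+A_3)$.

Here $\dim E=4$ in the third case and $\dim E=2$ in the others.

**(G) [JLSY, Main Theorem].** There is a smooth irreducible $G$-variety $Z$ with a commuting $H$-action such that $Z/H\cong\mathcal P$ as $G$-varieties. The classical types are due to Kraft and Procesi [KP].

Achar and Sage [AS, Conjectures 1.1 and 1.2] state Lusztig's conjecture, and the normality of special pieces, in arbitrary good characteristic. They prove that special pieces are unibranch and construct a normal candidate for $Z$. In positive characteristic, [FJLS] proves (L) for $G_2(a_1)$ and for $D_4(a_1)+A_1$ in $E_8$, and describes a slice in $F_4$ for $p>5$. Spreading out gives (L) and (G) only outside an unspecified finite set of primes.

### New results

In small characteristic a Slodowy slice need not be transverse. We therefore use the graded slices of §2, which in characteristic zero are isomorphic to Slodowy slices.

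**Theorem A.** *Let $k$ be algebraically closed of good characteristic $p>0$, and let $\mathcal P\subset\mathfrak g_k$ be any special piece.*

1. *For every graded slice $\mathcal S$ at $\mathcal O_m$ there is a $\mathbb G_m$-equivariant isomorphism $\mathcal S\cap\mathcal P\cong V_k/H$. Orbits correspond to conjugacy classes of stabilizers exactly as over $\mathbb C$.*
2. *There is a smooth irreducible $G$-variety $Z$ over $k$, with a commuting $H$-action, such that $Z/H\cong\mathcal P$. Two points of $Z$ lie over the same orbit if and only if their $H$-stabilizers are conjugate.*

*Both isomorphisms lift to a finite extension of the Witt ring $W(k)$, with $Z$ smooth over that ring.*

A good prime does not divide $|H|$, and $H\subset SL(V)$. So **every special piece in good characteristic is normal, Gorenstein and strongly $F$-regular**. A Springer isomorphism transfers these statements to unipotent classes. This proves both conjectures in [AS].

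The second result goes beyond the special piece. Let $U\subset SL_n$ be a maximal unipotent subgroup, and put $\overline{T^*(SL_n/U)}=\operatorname{Spec}\mathbb C[T^*(SL_n/U)]$. The group $S_n$ acts on this variety by the Gelfand–Graev action [GR, GK], recalled in §5.4.

**Theorem B.** *Over $\mathbb C$, let $(\mathfrak g,\mathcal O,\mathcal O_0,n)$ be*
$$(F_4,\ F_4(a_3),\ \tilde A_1,\ 4)\qquad\text{or}\qquad(E_8,\ E_8(a_7),\ A_4,\ 5).$$
*Let $\Sigma$ be a Slodowy slice at $\mathcal O_0$. There is an $SL_n\times\mathbb G_m$-equivariant Poisson isomorphism*
$$\Sigma\cap\overline{\mathcal O}\ \cong\ \overline{T^*(SL_n/U)}\,/\,S_n .$$
*In particular, $\overline{\mathcal O}$ is normal along every orbit between $\mathcal O_0$ and $\mathcal O$.*

These slices have dimensions 18 and 28. The largest slices in these two orbit closures described in [FJLS] have dimensions 10 and 8. The $E_8$ slice is the one that the final remark of [FJLS, §4] says is not fully understood. The analogue for $n=3$ is known: it describes the whole closure of $G_2(a_1)$, by [BK] and [Jia].

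We do not reprove (L), whose proof uses a computer. The arguments below need no further computer calculation.

## 2. Slices over a discrete valuation ring

In §§2–4, $R$ is the ring of integers of a finite extension $K$ of $\operatorname{Frac}W(k)$, with uniformizer $\pi$. We enlarge $K$ finitely many times as needed. By the Lefschetz principle, (L) and (G) hold over $\bar K$, hence over a large enough $K$.

Take $G$ split over $R$. The prime $p$ is very good. Thus $p\ne2$, $p>n_i$ for all $i$, and $\mathfrak g$ has a perfect invariant symmetric form $(\ ,\ )$.

We use the following standard facts [Pr, Ja, Sp, BS].

- Over both $k$ and $\bar K$, nilpotent orbits are indexed by the same Dynkin cocharacters $\lambda$. The resulting bijection preserves dimensions, the closure order and specialness.
- Write $\mathfrak g(i)=\mathfrak g(\lambda,i)$ for the weight spaces. The orbit indexed by $\lambda$ contains the dense $Z_G(\lambda)$-orbit of $\mathfrak g(2)$, and its closure is $G\cdot\mathfrak g(\ge2)$.
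- For $e$ in this dense orbit, $G^e$ is smooth, $\mathfrak g^e\subset\mathfrak g(\ge0)$, $[\mathfrak g,e]\supset\mathfrak g(>0)$, and $G^e\cap Z_G(\lambda)$ is reductive.

Lift such an element from $k$ to $e\in\mathfrak g_R(2)$. By Nakayama's lemma $[\mathfrak g_R(0),e]=\mathfrak g_R(2)$, so $e_K$ lies in the corresponding orbit. Thus $\operatorname{ad}e$ has the same rank on both fibres, and $[\mathfrak g_R,e]$ is a direct summand of $\mathfrak g_R$.

A *graded slice* is $\mathcal S=e+\mathfrak v$, where $\mathfrak v$ is a graded complement to $[\mathfrak g,e]$. Necessarily $\mathfrak v\subset\mathfrak g(\le0)$. Every graded slice over $k$ lifts to $R$. The action
$$t\cdot s=t^2\operatorname{Ad}(\lambda(t)^{-1})s$$
contracts $\mathcal S$ to $e$, with weights at least 2.

Let $N$ be the unipotent subgroup attached to $\mathfrak g(<0)$. The next lemma follows the argument of Gan and Ginzburg [GG]. It also holds over $\mathbb C$.

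**Lemma 2.1.**

(a) *The action map $N\times\mathcal S\to e+\mathfrak g(\le1)$ is an isomorphism. Hence any two graded slices for $(e,\lambda)$ are equivariantly isomorphic, by a map preserving $G$-orbits.*

(b) *For all $s\in\mathcal S$, the map $\mathfrak v\oplus\mathfrak v^\perp\to\mathfrak g$, $(v,\zeta)\mapsto v+[s,\zeta]$, is bijective. In particular, $G\times\mathcal S\to\mathfrak g$ is smooth.*

*Proof.* The map in (a) is an equivariant map of affine spaces with positive weights, and its differential at the origin is bijective. Such a map is an isomorphism.

The map in (b) is bijective at $s=e$, because $\mathfrak v^\perp$ is a complement to $\mathfrak g^e$. Its determinant is a homogeneous function of $s$, so it is a constant unit. ∎

By (b), for $f\in R[\mathcal S]$ the differential $df_s\in\mathfrak g/\mathfrak v^\perp$ has a unique lift $\hat f(s)\in\mathfrak g$ with $[s,\hat f(s)]\in\mathfrak v$. The formula
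$$\{f,g\}(s)=(s,[\hat f(s),\hat g(s)])$$
defines the usual transverse Poisson bracket, and shows that it is defined over $R$. It has degree $-2$. Over $\bar K$, its symplectic leaves are the components of the intersections of $\mathcal S$ with orbits.

Put $\mathfrak c=\mathfrak g^e(0)$. The functions of degree 2 on $\mathcal S$ are the $f_c=(c,\cdot)$ with $c\in\mathfrak c$. Linearizing the bracket at $e$ gives $\{f_c,f_{c'}\}=f_{[c,c']}$. If $c$ normalizes $\mathfrak v$, then $\hat f_c=c$, so $f_c$ generates the action of $c$.

The orbit map $Z_G(\lambda)\to\mathfrak g(2)$ is smooth. So $C=G^e\cap Z_G(\lambda)$ is smooth over $R$, with reductive fibres and Lie algebra $\mathfrak c$. Its identity component is a reductive group scheme [Co, Prop. 3.1.3], which is split because $R$ is strictly henselian. Fix a split maximal torus $T_C$. By Lemma 2.1(a), we may assume that $\mathfrak v$ is $T_C$-stable.

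For any nilpotent orbit $\mathcal O'$, let $\overline{\mathcal O'}_R$ be the schematic closure of $\mathcal O'_K$ in $\mathfrak g_R$. Put $X(\mathcal O')=\mathcal S\cap\overline{\mathcal O'}_R$.

**Lemma 2.2.** *The scheme $X(\mathcal O')$ is flat over $R$ with reduced generic fibre, and its ideal is Poisson. Its special fibre has underlying set $\mathcal S_k\cap\overline{\mathcal O'_k}$. It is smooth over $R$ along $\mathcal S_k\cap\mathcal O'_k$, which is dense in that fibre.*

*Proof.* The scheme $\overline{\mathcal O'}_R$ is the image of the proper map $G\times^{P'}\mathfrak g(\lambda',\ge2)\to\mathfrak g$, where $\lambda'$ and $P'$ are the cocharacter and parabolic of $\mathcal O'$. This identifies its special fibre as a set.

The map $G\times X(\mathcal O')\to\overline{\mathcal O'}_R$ is smooth. This gives flatness, reducedness and density. The ideal is Poisson over $K$, hence over $R$ by flatness.

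Finally, apply this to a slice at a point of $\mathcal O'$ itself. The intersection is then flat with generic fibre one reduced point, so it is a section. Thus the orbit map $G\to\overline{\mathcal O'}_R$ is smooth, and $\overline{\mathcal O'}_R$ is smooth over $R$ along $\mathcal O'_k$. The claim for $X(\mathcal O')$ follows by smooth pullback. ∎

## 3. Proof of Theorem A(1)

Take $e\in\mathcal O_m$, and put $X=X(\mathcal O)$ and $A=R[X]$. An orbit in $\overline{\mathcal O}$ meets $\mathcal S$ exactly when its closure contains $\mathcal O_m$, that is, when it lies in $\mathcal P$.

By (L), $A$ is a graded $R$-form of $K[V]^H$. We will show that $A=R[V]^H$ for a suitable lattice in $V$. The following lemma reduces this to one inclusion.

**Lemma 3.1.** *Let $L$ be a finite free $R$-module with a perfect symplectic form, and let $\Gamma\subset Sp(L)$ be finite of order prime to $p$. Let $B\subset K[L]^\Gamma$ be a finitely generated Poisson $R$-subalgebra with fraction field $K(L)^\Gamma$. Suppose that*

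- *$\operatorname{Spec}B$ is smooth over $R$ at some point of its special fibre, and*
- *every element of $R[L]$ is integral over $B$.*

*Then $B\subset R[L]$.*

*Proof.* Let $\mathfrak p$ be a generic point of the special fibre at which $B$ is smooth. Then $B_{\mathfrak p}$ is a discrete valuation ring with uniformizer $\pi$. Let $D$ be a valuation ring of $K(L)$ dominating it.

The extension is tame, since $p\nmid|\Gamma|$. We may adjoin $\pi^{1/|\Gamma|}$ to $R$, as the conclusion descends. By Abhyankar's lemma, $D$ is then essentially étale over $B_{\mathfrak p}$. Hence the bracket preserves $D$ and induces a $k$-bilinear Poisson bracket on its residue field $\kappa$. By integrality, $R[L]\subset D$.

We claim that $k[L]\to\kappa$ is injective. Otherwise, take a nonzero $f$ of least degree in the kernel. Bracketing with linear functions shows that all partial derivatives of $f$ lie in the kernel, so they are zero. Then $f$ is a $p$-th power. Its $p$-th root also lies in the kernel, a contradiction.

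So every element of $R[L]\setminus\pi R[L]$ is a unit of $D$. Therefore $B\subset D\cap K[L]=R[L]$. ∎

### 3.1. Quadratic invariants

The bracket on $A_K$ lifts to a bivector on the locus of $V$ where $H$ acts freely. The complement has codimension at least 2, so the bivector extends to $V$. It has degree $-2$, so it is constant. It is also nondegenerate and $H$-invariant. It is therefore given by the standard forms $\langle\ ,\ \rangle$ on the $\mathfrak h_{n_i-1}$ and by symplectic forms on the $E_i$.

In degree 2 we obtain a surjection of Lie algebras
$$\mathfrak c_K\longrightarrow K[V]^H_2=\bigoplus_i\mathfrak{sp}(E_i).$$
It identifies each $\mathfrak{sp}(E_i)$ with a simple ideal of $\mathfrak c_K$. This ideal has Chevalley generators in $\mathfrak c_R$, relative to $T_C$. All automorphisms of $\mathfrak{sp}(E_i)$ over $\bar K$ are inner. So we can choose a symplectic basis of $E_i$ in which these are the standard generators.

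These bases define lattices $E_{i,R}$ and $V_R$. The symplectic form on $V_R$ is perfect, since $p>n_i$. As $2$ is invertible, the Chevalley generators generate $\mathfrak{sp}(E_{i,R})$. Hence
$$R[V]^H_2\subset A.\tag{1}$$

If all $n_i=2$, these quadratic invariants generate $R[V]^H$, so $R[V]^H\subset A$. In §§3.2–3.3 we prove the same inclusion when $H=S_n$ with $n\in\{3,4,5\}$.

### 3.2. A polynomial subalgebra

Write a point of $V$ as a tuple $(x,\dots,y)$ of vectors in $\mathfrak h_{n-1}$, with $x$ and $y$ symplectically dual. Let $\gamma:\mathbb G_m\to T_C$ be the coroot of the long root of $\mathfrak{sp}(E)$ that acts with weights $(1,0,\dots,0,-1)$. Put
$$t\star s=\operatorname{Ad}(\gamma(t)^{-1})(t\cdot s).$$
This action preserves $X$ and has weights $(0,1,\dots,1,2)$ on $V$. Its ring of invariants is $A^0=A\cap K[x]$.

**Lemma 3.2.** *The ring $A^0$ is a polynomial ring $R[q_2,\dots,q_n]$, with $q_j$ homogeneous of degree $j$.*

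*Proof.* We first show, over $\bar K$, that $\lambda+\gamma$ is a Dynkin cocharacter of $\mathcal O$.

Suppose that $\mathcal O$ is distinguished. For generic $x$, the point $(x,0,\dots,0)$ has trivial stabilizer and is $\star$-fixed. It gives an element $z\in\mathcal O\cap\mathfrak g(\lambda+\gamma,2)$. Complete $z$ to an $\mathfrak{sl}_2$-triple whose neutral element $h_z$ lies in $\mathfrak g(\lambda+\gamma,0)$. Then $d(\lambda+\gamma)(1)-h_z$ is semisimple and centralizes $z$, so it is zero.

The remaining orbits are $D_4(a_1)$ and $D_4(a_1)+A_1$; for the facts used here see [FJLS, §§2.5, 3.2, 6]. Let $e'$ have type $2A_2$ in a Levi subalgebra of type $E_6$. Its reductive centralizer in $\mathfrak e_6$ is $\mathfrak g_2$. Let $e_l,e_s\in\mathfrak g_2$ be root vectors for orthogonal long and short roots. Then $e'+e_l$ has type $2A_2+A_1$. Since $e_l+e_s$ is subregular in $\mathfrak g_2$, the element $e'+e_l+e_s$ has type $D_4(a_1)$.

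So we may take $e=e'+e_l$ for $D_4(a_1)$. For $D_4(a_1)+A_1$ we take $e=e'+e_l+e''$, where $e''$ is a root vector in the second factor of the Levi subalgebra $E_6+A_1$. In both cases $e_s\in\mathfrak c$ and $e+e_s\in\mathcal O$.

The point $e+e_s$ is $N$-conjugate to a point of $X$. Both points lie in $e+\mathfrak g(\le0)$, so their components in $\mathfrak g(0)$ differ by an element of $[\mathfrak g(-2),e]$. Hence each $f_c$ takes the same value on them. It follows that $e_s$ is orthogonal to the kernel of $\mathfrak c\to\mathfrak{sp}(E)$, so it lies in the ideal $\mathfrak{sp}(E)$.

Moreover, $e_s$ is a long root vector of this ideal. This is automatic if $\dim E=2$. If $\dim E=4$, then $\mathfrak c=\mathfrak{sp}_4$. The reductive centralizer of $e'$ in $E_8$ is $\mathfrak g_2\oplus\mathfrak g_2$, and $e''$ is a long root vector of the second summand. So $e_s$ commutes with an $\mathfrak{sl}_2$ inside $\mathfrak c$. Among the nonzero nilpotent elements of $\mathfrak{sp}_4$, only long root vectors do this.

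Thus $\lambda+\gamma$ is conjugate to a Dynkin cocharacter of $e+e_s$, as claimed.

In every case we now have $\mathfrak g(\lambda+\gamma,2)\subset\overline{\mathcal O}$. So the fixed affine space $\mathcal S^\star$ lies in $X$ over $K$, and hence over $R$. Therefore $X^\star=\mathcal S^\star$. The $\star$-weights on $A$ are nonnegative, so $A^0\cong R[X^\star]$ is a graded polynomial ring. The degrees of its generators are those of $A^0\otimes K=K[x]^{S_n}$. ∎

Put $\sigma_j(x)=\sum_i x_i^j$ and $\eta=(1,\dots,1,1-n)$. Both $\sigma_2(\eta)=n(n-1)$ and $\sigma_3(\eta)=-n(n-1)(n-2)$ are units of $R$.

**Lemma 3.3.** *All $q_j(\eta)$ lie in $R$, and $q_j(\eta)$ is a unit for some odd $j$.*

*Proof.* Let $\mathcal O'$ be the orbit corresponding to $S_{n-1}$. By Lemma 2.2, $B=R[X(\mathcal O')]$ is the image of $A$ under restriction to $V^{S_{n-1}}=\eta\otimes E$. Restriction of invariants to this symplectic subspace is a Poisson map, and the form on $\eta\otimes E_R$ is perfect.

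The polarizations of $\sigma_2$ and $\sigma_3$ restrict to all quadratic and cubic forms on $E$, so $B$ has fraction field $K(E)$. By (1), $B$ contains $R[E]_2$. Lemma 3.1 with $\Gamma=1$ gives $B\subset R[E]$. This proves the first claim.

The map $E_R\to X(\mathcal O')$ is now finite and birational. So it is an isomorphism over the locus where $X(\mathcal O')$ is smooth over $R$. No orbit lies strictly between $\mathcal O_m$ and $\mathcal O'$, so this locus contains $X(\mathcal O')_k\setminus\{e\}$.

The points $(\pm\eta,0,\dots,0)$ are distinct modulo $\pi$, and $\sigma_2$ is a unit on them. So their images in $X_k$ are distinct. The value of an element of $A$ at these points depends only on its component in $A^0$. Thus $q_j(\eta)\not\equiv q_j(-\eta)\pmod\pi$ for some $j$, which proves the second claim. ∎

### 3.3. The cubic invariant

For polynomials on $\mathfrak h_{n-1}$, put $f*g=\langle\nabla f,\nabla g\rangle$. Then
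$$\sigma_i*\sigma_j=ij\left(\sigma_{i+j-2}-\tfrac1n\sigma_{i-1}\sigma_{j-1}\right).\tag{2}$$
Newton's identities give
$$\begin{aligned}n=4:&\quad\sigma_5=\tfrac56\sigma_2\sigma_3,\\ n=5:&\quad\sigma_6\equiv\tfrac13\sigma_3^2,\quad\sigma_8\equiv\tfrac14\sigma_4^2+\tfrac8{15}\sigma_3\sigma_5\pmod{\sigma_2}.\end{aligned}\tag{3}$$
Since $\{\{\langle y,y\rangle,f\},g\}=2f*g$, inclusion (1) shows that $A^0$ is closed under $*$.

**Lemma 3.4.** *We have $\sigma_3\in A^0$.*

*Proof.* By (1) and Lemma 3.3, we may take $q_2=\sigma_2$ and $q_3=b\sigma_3$ with $b\in R$. If $n\le4$, the only odd index is 3, so $b$ is a unit.

Let $n=5$, so that $p\ge7$, and suppose $b\in\pi R$. Write
$$q_4=\alpha\sigma_4+\beta\sigma_2^2,\qquad q_5=\varepsilon\sigma_5+\delta\sigma_2\sigma_3,$$
with coefficients in $K$. Modulo $\sigma_2$, the image of $A^0$ is $R[b\sigma_3,\alpha\sigma_4,\varepsilon\sigma_5]$. By (2) and (3), modulo $\sigma_2$,
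$$q_4*q_4\equiv\tfrac{32}{15}\alpha^2\sigma_3^2,\qquad q_5*q_5\equiv\tfrac54\varepsilon^2\sigma_4^2+\left(\tfrac{40}3\varepsilon^2+20\varepsilon\delta\right)\sigma_3\sigma_5.$$
Hence $\alpha\in bR$ and $\varepsilon\in\alpha R$. Both therefore lie in $\pi R$.

Lemma 3.3 now shows that $\beta\in R$ and $\delta\in R^\times$. So $A^0\subset R[x]$, and its image in $k[x]$ is $k[\sigma_2,\sigma_2\sigma_3]$. This image is closed under $*$, and its part of degree 8 is $k\sigma_2^4$. But
$$(\sigma_2\sigma_3)*(\sigma_2\sigma_3)\equiv16\,\sigma_2\sigma_3^2\pmod{\sigma_2^2},$$
a contradiction. ∎

Formula (2) with $i=3$ now gives $\sigma_2,\dots,\sigma_n\in A$. For $j\le n<p$, the polarizations of $\sigma_j$ span $S^jE_R^*$, and $\sigma_j$ generates this module under $\mathfrak{sp}(E_R)$. So these polarizations lie in $A$. They generate $R[V]^{S_n}$ because $n!$ is invertible [Bri]. Hence $R[V]^H\subset A$.

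### 3.4. Conclusion

In all cases Lemma 3.1 now applies to $A$ and gives
$$A=R[V]^H.\tag{4}$$
Taking $H$-invariants commutes with reduction modulo $\pi$. So $X_k=V_k/H$. This scheme is reduced, and hence equals $\mathcal S_k\cap\mathcal P_k$.

Suppose that $\mathcal O'$ corresponds over $\bar K$ to the parabolic subgroup $H'\subset H$. By flatness, $X(\mathcal O')$ is the image of $V_R^{H'}$ under the finite map $V_R\to X$. So $\mathcal S_k\cap\overline{\mathcal O'_k}$ is the image of $V_k^{H'}$. The stabilizers of points of $V_k$ are again exactly the parabolic subgroups. The correspondence with orbits is therefore unchanged. ∎

## 4. Proof of Theorem A(2)

Let $\mathcal P_R\subset\overline{\mathcal O}_R$ be the open image of the smooth map $G\times X\to\overline{\mathcal O}_R$. By (4), it is normal, and its fibres are the reduced special pieces.

Take $Z_K$ as in (G), and let $Z_R$ be the normalization of $\mathcal P_R$ in $K(Z_K)$. It is finite over $\mathcal P_R$, and $Z_R/H=\mathcal P_R$. The $G$-action extends to $Z_R$, because normalization commutes with smooth base change.

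Put $\tilde X=Z_R\times_{\mathcal P_R}X$. The action map $G\times\tilde X\to Z_R$ is a base change of $G\times X\to\mathcal P_R$, so it is smooth and surjective. Thus $\tilde X$ is normal and flat over $R$, with smooth generic fibre.

Let $V^\circ\subset V_{\bar K}$ be the locus where $H$ acts freely. It is simply connected. The cover $\tilde X_{\bar K}\to V_{\bar K}/H$ is étale over $\mathcal S\cap\mathcal O=V^\circ/H$. So each component of $\tilde X_{\bar K}$ is $V_{\bar K}/H'$ for some subgroup $H'\subset H$. Smoothness forces $H'=1$, since a symplectic group contains no pseudoreflections. The cover has degree at most $|H|$, so $\tilde X_{\bar K}\cong V_{\bar K}$, with $H$ acting as the full group of deck transformations.

After enlarging $K$, we see that $\tilde X$ is the normalization of $X$ in $K(V)$. By (4), this is $V_R$. We have obtained a smooth, surjective, $H$-equivariant map
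$$G\times V_R\to Z_R.$$
So $Z_R$ is smooth over $R$, and $Z_k$ is irreducible. Since $p\nmid|H|$, we have $Z_k/H=\mathcal P_k$.

Every point of $Z_k$ is $G$-conjugate to a point of the $H$-stable subvariety $\tilde X_k=V_k$. So the statement about stabilizers follows from part (1). ∎

## 5. Proof of Theorem B

We now work over $\mathbb C$. Put $M=SL_n$ and $\mathfrak m=\mathfrak{sl}_n$, with diagonal torus $T$, its Lie algebra $\mathfrak t$, and upper triangular Borel subalgebra $\mathfrak b$.

Deleting the node with mark $n$ from the extended Dynkin diagram gives a subalgebra $\mathfrak l\oplus\mathfrak m\subset\mathfrak g$, of type $\tilde A_1+A_3$ or $A_4+A_4$. Let $(e_0,h_0,f_0)$ be a principal triple in $\mathfrak l$. Then $e_0\in\mathcal O_0$. Adding a regular nilpotent element of $\mathfrak m$ to $e_0$ gives an element of $\mathcal O$ [So]. Adding a subregular one gives an element of $\mathcal O_m$. Also $\dim\mathcal O_m-\dim\mathcal O_0=n^2-n$.

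The standard branching rule is
$$\mathfrak g=\mathfrak l\oplus\mathfrak m\oplus\bigoplus_{i=1}^{n-1}Q_i\otimes\Lambda^i\mathbb C^n.$$
Under our triple, the irreducible summands of $Q_1,\dots,Q_{n-1}$ have dimensions $2;\,3;\,2$ for $n=4$, and $3+7;\,5;\,5;\,3+7$ for $n=5$. So, as an $M\times\mathbb G_m$-space, $\Sigma=e_0+\mathfrak g^{f_0}$ is the direct sum of

- $\mathfrak m$, in weight 2;
- $\Lambda^i\mathbb C^n$, in weight $i(n-i)$, for $1\le i<n$;
- trivial modules, in positive even weights;
- for $n=5$, further copies of $\Lambda^1\mathbb C^5$ and $\Lambda^4\mathbb C^5$, in weight 8.

Normalize the invariant form so that it restricts to the trace form on $\mathfrak m$. The projection $\mu:\Sigma\to\mathfrak m$ is then a moment map. Put $Y=\Sigma\cap\overline{\mathcal O}$.

The plan is to compute $\mu$ over a subregular slice of $\mathfrak m$, recover $Y$ over the regular locus of $\mathfrak m$, and then compare generators.

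### 5.1. The moment map is generically regular

**Lemma 5.1.** *The points where $\mu$ is a regular element of $\mathfrak m$ are dense in $\Sigma\cap\mathcal O$ and in $\Sigma\cap\mathcal O_m$.*

*Proof.* Take a component of either intersection. It is a smooth symplectic $M$-variety. A dense open subset of it maps into a single decomposition class of $\mathfrak m$, that is, a set of matrices with fixed Jordan structure.

Let $s$ lie in this open subset, and let $\xi=\xi_{ss}+\xi_{nil}$ be the Jordan decomposition of $\mu(s)$. The decomposition class is smooth [Bro2], with tangent space $[\mathfrak m,\xi]+\mathfrak z(\mathfrak m^{\xi_{ss}})$ at $\xi$. The stabilizer of $s$ in $\mathfrak m$ is $(\operatorname{im}d\mu_s)^\perp$. It therefore contains the centralizer of $\xi_{nil}$ in $[\mathfrak m^{\xi_{ss}},\mathfrak m^{\xi_{ss}}]$.

Suppose that $\xi$ is not regular. Some eigenvalue then has two Jordan blocks, so this centralizer contains a semisimple element $c\ne0$. This is impossible for $s\in\mathcal O$, since $\mathcal O$ is distinguished.

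If $s\in\mathcal O_m$, the proper Levi subalgebra $\mathfrak g^c$ contains $s$. It must therefore have the Bala–Carter type of $s$, namely $\tilde A_1+A_2$ or $A_4+A_3$. It contains $\mathfrak l$, necessarily as a simple factor, so $\mathfrak g^c=\mathfrak l\oplus\mathfrak m^c$. Hence $s=e_0+\xi$ with $\xi$ nilpotent and not regular. Such points form a set of dimension $n^2-n-2$, whereas the component has dimension $n^2-n$. ∎

### 5.2. The subregular slice

Let $\mathcal K'\subset\mathfrak m$ be the standard Slodowy slice at the subregular element $e'=\sum_{i\le n-2}E_{i,i+1}$. It consists of the traceless matrices $\xi$ with these properties:

- the upper left block $\xi'$ lies in the Kostant slice of $\mathfrak{gl}_{n-1}$;
- outside that block, only $\xi_{n-1,n}$, $\xi_{n,1}$ and $\xi_{n,n}$ may be nonzero.

Put $u=\xi_{n-1,n}$, $v=(-1)^{n-1}\xi_{n,1}$ and $z=\xi_{n,n}$. Expanding the determinant gives
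$$\det(\xi-t)=(z-t)\det(\xi'-t)+uv.\tag{5}$$

Let $\mathcal K=\{u=1,\ z=0\}\subset\mathcal K'$, and put $e_1=\sum_{i<n}E_{i,i+1}$. Then $\mathcal K\subset e_1+\mathfrak b^-$. By (5), $\mathcal K$ maps isomorphically onto $\mathfrak m/\!/M$. So it is a Kostant section, and it meets every regular orbit exactly once.

Put $\Sigma'=\mu^{-1}(\mathcal K')$ and $Y'=\Sigma'\cap\overline{\mathcal O}$. The submanifold $\Sigma'\cap\mathcal O$ of $\Sigma\cap\mathcal O$ is symplectic. Indeed, write $\mathcal K'=e'+\mathfrak v'$. The symplectic orthogonal of its tangent space at $s$ is $\mathfrak v'^\perp\cdot s$. This meets the tangent space trivially, by Lemma 2.1(b) applied to $\mathcal K'$.

We regard $u,v,z$ as functions on $Y'$, and write $\mathbf 1=(1,\dots,1)$.

**Lemma 5.2.** *There is an isomorphism $Y'\cong(\mathbb C^n\times\mathbb C^n)/S_n$, with coordinates $(x,y)$ and symplectic form $\pm\sum dx_i\wedge dy_i$, such that:*

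1. *$z=-\frac1n\sum x_iy_i$;*
2. *$u=u(x)$ and $v=v(y)$ are homogeneous of degree $n$;*
3. *$u$ is not a polynomial in symmetric polynomials of smaller degree;*
4. *$u(\mathbf 1)\ne0$.*

*Proof.* Define cocharacters of $M$ by
$$\rho'(t)=\operatorname{diag}(t^{n-2},t^{n-4},\dots,t^{2-n},1),\qquad\gamma(t)=\operatorname{diag}(t,\dots,t,t^{1-n}),\qquad\rho=\rho'\gamma.$$
Then $\rho$ is the Dynkin cocharacter of $e_1$, and $\rho'\gamma^{-1}$ is conjugate to it. Both $\gamma$ and the action $t\bullet s=\rho'(t)^{-1}(t\cdot s)$ preserve $\Sigma'$. The action $\bullet$ is the contracting action attached to $e=e_0+e'\in\mathcal O_m$.

Give a coordinate on $\Sigma'$ bidegree $(a,b)$ if $\bullet$ scales it with weight $a+b$ and $\gamma$ scales it with weight $a-b$. On $\mathcal K'$, the coordinates $u$ and $v$ have bidegrees $(n,0)$ and $(0,n)$. The other coordinates on $\mathcal K'$ have bidegrees $(j,j)$ with $j\ge1$.

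The weights of $\rho$ on $\Lambda^i\mathbb C^n$ have the form $i(n-i)-2j$ with $j\ge0$, and $j=0$ occurs once. The list of summands of $\Sigma$ therefore shows that all bidegrees are pairs of nonnegative integers. Those with a zero entry are
$$(1,0),\dots,(n,0)\quad\text{and}\quad(0,1),\dots,(0,n),\tag{6}$$
each occurring once. For $i<n$, the bidegree $(i,0)$ belongs to the highest weight line of the summand $\Lambda^i\mathbb C^n$ of weight $i(n-i)$.

In particular, the $\bullet$-weights are positive, so $\Sigma'\subset e+\mathfrak g(\le1)$ for the grading of $e$. Lemma 2.1(a) gives an equivariant, orbit-preserving map from $\Sigma'$ to the Slodowy slice $\mathcal S$ at $e$. It is submersive at $e$, because $M\times\Sigma'\to\Sigma$ and $G\times\Sigma\to\mathfrak g$ are smooth. Moreover $\dim\Sigma'=\dim\mathcal S+2$, and $\mathcal S$ has no coordinates of weight 1. Adjoining the two coordinates of weight 1 therefore gives an isomorphism $\Sigma'\cong\mathcal S\times\mathbb C^2$. By (L),
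$$Y'\cong V/S_n\times\mathbb C^2=\mathbb C^{2n}/S_n,$$
with $\bullet$ acting by scalars.

The symplectic form has weight 2, so it lifts to a constant form on $\mathbb C^{2n}$. The moment map of $\gamma$ is $-nz$, which is an invariant quadratic form. So $\gamma$ acts infinitesimally by an element of $\mathfrak{sp}_{2n}$ commuting with $S_n$.

Let $F\subset\Sigma'$ be the fixed space of the action $t\star s=\rho(t)^{-1}(t\cdot s)$. It lies in the weight 2 space of the Dynkin cocharacter of $e_0+e_1$, so
$$F\subset\overline{\mathcal O}.\tag{7}$$
By (6), $F$ is an affine space with coordinates of degrees $1,\dots,n$, the last being $u$.

The preimage of $F$ in $\mathbb C^{2n}$ is the $1$-eigenspace of the infinitesimal action of $\gamma$, which thus has dimension $n$. So the $\pm1$-eigenspaces are dual Lagrangian subspaces, and each is a permutation module. Take dual coordinates $x,y$ on them, with the sign of $y$ chosen so that (1) of the lemma holds. The bidegrees of $u$ and $v$ give (2). Since $u$ is one of the free generators of $\mathbb C[F]=\mathbb C[x]^{S_n}$, we get (3).

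Finally, $\Sigma'\cap\mathcal O_m=\mathbb C\mathbf 1\times\mathbb C\mathbf 1$. By Lemma 5.1, this set meets $\mu^{-1}(\mathcal K)$, where $u=1$. This gives (4). ∎

### 5.3. Computing the moment map

**Proposition 5.3.** *The coordinates can be chosen so that $u=x_1\cdots x_n$ and $v=y_1\cdots y_n$. The eigenvalues of $\mu-z$ are then $x_1y_1,\dots,x_ny_n$.*

*Proof.* For $\chi\in\mathbb C[\mathfrak m]^M$, the Hamiltonian vector field of $\chi\circ\mu$ is tangent to the fibres of $\mu$. So, on $Y'$, the coefficients of the characteristic polynomial of $\mu$ Poisson commute with $u$ and $v$.

Put $\phi=\nabla\log u$ and $\psi=\nabla\log v$. The Hamiltonian flow of $u$ moves along the lines $(x,y+t\phi(x))$. Along such a line the characteristic polynomial is constant, while $z$ becomes $z-t$ by Euler's identity. The same holds for $v$. Since $\det(\mu-z)=uv$ by (5), we obtain
$$\det(\mu-z+t)=u(x)\,v(y+t\phi(x))=v(y)\,u(x+t\psi(y)).\tag{8}$$
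This resembles Hua's identity for Jordan algebras. We solve it directly.

The coefficient of $t^n$ gives $u(x)v(\phi(x))=1$. We may rescale the two summands of $\mathbb C^n=\mathbb C\mathbf 1\oplus\mathfrak h_{n-1}$ in $x$, with the inverse rescaling in $y$. So assume $u(\mathbf 1)=1$. Symmetry and Euler's identity then give $\phi(\mathbf 1)=\mathbf 1$, hence $v(\mathbf 1)=1$ and $\psi(\mathbf 1)=\mathbf 1$. Putting $y=\mathbf 1$ in (8) gives
$$u(x+t\mathbf 1)=u(x)\,v(\mathbf 1+t\phi(x)).\tag{9}$$

Write $x=\theta\mathbf 1+w$ with $w\in\mathfrak h_{n-1}$, and put $\ell=\log u$. Then $\phi=\frac1n\ell_\theta\mathbf 1+\nabla_w\ell$. Also $v(\mathbf 1+w)=1-\frac\beta2\sigma_2(w)+O(w^3)$ for some constant $\beta$. Take logarithms in (9) and compare coefficients of $t^2$:
$$\ell_{\theta\theta}+\tfrac1n\ell_\theta^2+\beta\,\ell*\ell=0.\tag{10}$$

Expand
$$\ell=n\log\theta-\sum_{m\ge2}\frac{P_m(w)}{m\,\theta^m}.$$
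Here $P_m$ is the $m$-th power sum of the $n$ roots of $u$, regarded as a polynomial in $\theta$. These roots sum to zero, so the $P_m$ satisfy the identities (3). Each $P_m$ is symmetric of degree $m$. Equation (10) becomes
$$(m-1)P_m=\frac1n\sum_{i+j=m}P_iP_j+\beta\sum_{i+j=m+2}\frac{P_i*P_j}{ij},$$
where $i,j\ge2$ in both sums.

If $P_2=0$, then all $P_m$ vanish by induction. Then $u=\theta^n$, contrary to Lemma 5.2(3). So we may rescale $w$ to get $P_2=\sigma_2$, and the case $m=2$ gives $\beta=1$. Write $P_3=c\sigma_3$. For $m\ge4$ we then have
$$(m-3)P_m=\frac1n\sum_{\substack{i+j=m\\i,j\ge2}}P_iP_j+\sum_{\substack{i+j=m+2\\i,j\ge3}}\frac{P_i*P_j}{ij}.$$
Thus $c$ determines $u$. Formula (2) gives
$$P_4=c^2\sigma_4+\frac{1-c^2}n\sigma_2^2,\qquad P_5=c^3\sigma_5+\frac{2c(1-c^2)}n\sigma_2\sigma_3,$$
$$3P_6\equiv3c^4\sigma_6+\frac{13c^2(1-c^2)}{5n}\sigma_3^2\pmod{\sigma_2}.$$
Now apply (3) to both the $\sigma_m$ and the $P_m$.

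- For $n=4$, the identity $P_5=\frac56P_2P_3$ gives $(\frac56-\frac12)\,c(1-c^2)=0$.
- For $n=5$, the congruence $3P_6\equiv P_3^2$ gives $(1-\frac{13}{25})\,c^2(1-c^2)=0$.

If $c=0$, the recursion makes every $P_m$ a polynomial in $\sigma_2$. This again contradicts Lemma 5.2(3). So $c=\pm1$. Replacing $w$ by $-w$ if necessary, we may take $c=-1$.

The polynomial $\prod x_i$ satisfies (10) with $\beta=1$, $P_2=\sigma_2$ and $c=-1$. Hence $u=\prod x_i$. The identity $u(x)v(\phi(x))=1$ gives $v=\prod y_i$, and (8) gives the eigenvalues. ∎

Put $Y_{\mathcal K}=Y\cap\mu^{-1}(\mathcal K)$ and $\tau_i=x_iy_i$. The equations $u=1$ and $z=0$ say that $x\in T$ and $\tau\in\mathfrak t$. Thus
$$Y_{\mathcal K}\cong(T\times\mathfrak t)/S_n.\tag{11}$$
In these coordinates, $\mu$ has eigenvalues $\tau_i$, the symplectic form is $\pm\sum d\tau_i\wedge dx_i/x_i$, and $t\star(x,\tau)=(x,t^2\tau)$.

### 5.4. Comparison over the regular locus

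We follow the description of $T^*(M/U)$ by Ginzburg and Kazhdan [GK]. Put $\mathcal X=T^*(M/U)=M\times^U\mathfrak b$, with moment map $\mu[g,b]=\operatorname{Ad}(g)b$. The subscript $\mathcal K$ and the superscript $\mathrm{reg}$ denote the preimages of $\mathcal K$ and of the regular locus of $\mathfrak m$.

For $\tau\in\mathfrak t$, there is a unique $n_\tau\in U^-$ with $\operatorname{Ad}(n_\tau)(e_1+\tau)\in\mathcal K$. The variety $\mathcal X$ is a $T$-torsor over the Grothendieck resolution, whose restriction to $\mathcal K$ is $\mathfrak t$. So
$$T\times\mathfrak t\to\mathcal X_{\mathcal K},\qquad(x,\tau)\mapsto[n_\tau x,\ \operatorname{Ad}(x^{-1})(e_1+\tau)]$$
is an isomorphism. The Liouville form pulls back to $\sum\tau_i\,dx_i/x_i$ plus the closed form $\operatorname{tr}(e_1n_\tau^{-1}dn_\tau)$.

Hence (11) gives an $S_n$-quotient map $q:\mathcal X_{\mathcal K}\to Y_{\mathcal K}$ over $\mathcal K$. Replacing $x$ by $x^{-1}$ in (11) if necessary, we may assume that $q$ preserves the symplectic forms.

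Let $J\to\mathcal K$ be the smooth group scheme of centralizers in $M$. It acts on $\mathcal X_{\mathcal K}$ and $Y_{\mathcal K}$. Over regular semisimple points, its fibres are connected, and their actions are generated by the Hamiltonian vector fields of the functions $\chi\circ\mu$, for $\chi\in\mathbb C[\mathfrak m]^M$. So $q$ and the $S_n$-action commute with $J$ over those points. By density, they commute with $J$ everywhere.

The map $M\times\mathcal K\to\mathfrak m^{\rm reg}$ is a $J$-torsor, and the complement of $\mathcal X^{\rm reg}$ in $\mathcal X$ has codimension 2. Descent therefore gives
$$\mathcal B:=\mathbb C[\mathcal X]=\mathbb C[M\times T\times\mathfrak t]^J,\qquad\mathbb C[Y^{\rm reg}]=\mathbb C[M\times Y_{\mathcal K}]^J.$$
The action of $W=S_n$ on $\mathcal B$ induced from $T\times\mathfrak t$ is the Gelfand–Graev action, as constructed in [GK]. By Lemma 5.1 we obtain an inclusion
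$$\mathbb C[Y]\subset\mathbb C[Y^{\rm reg}]=\mathcal B^W.\tag{12}$$

This inclusion respects the $M$-actions and the moment maps. It is Poisson, because over the regular semisimple locus the symplectic form is determined by the moment map and by its restriction over $\mathcal K$.

Grade $\mathcal B$ by the action $t\cdot[g,b]=[g\rho(t),\,t^2\operatorname{Ad}(\rho(t)^{-1})b]$. This action and the contracting action on $Y$ are both induced by
$$(g,x,\tau)\mapsto(g\rho(t),x,t^2\tau).$$
So $W$ preserves the grading, and (12) is graded.

### 5.5. Generators

Decompose $\mathcal B=\bigoplus_\nu\mathcal B_\nu$ under right translation by $T$. Then $w\mathcal B_\nu=\mathcal B_{w\nu}$ for $w\in W$.

For dominant $\nu=\sum\nu_i\omega_i$, let $I_\nu=\mathbb C[M/U]_\nu$. This irreducible $M$-module is the part of $\mathcal B_\nu$ of lowest degree. The module $I_i=I_{\omega_i}$ is spanned by the $i\times i$ minors in the first $i$ columns of $g$, and has degree $i(n-i)$. Also $I_\nu=\prod_iI_i^{\nu_i}$.

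The stabilizer $W_\nu$ preserves $I_\nu$ and commutes with $M$, so it acts on $I_\nu$ by scalars. These scalars are 1, because a product of principal minors in $I_\nu$ restricts to the function $\nu(x)$ on $T\times\mathfrak t$. We may therefore define
$$\bar I_i=\Big\{\sum_{w\in W/W_{\omega_i}}wf\ :\ f\in I_i\Big\}\subset\mathcal B^W.$$

**Lemma 5.4.** *The algebra $\mathcal B^W$ is generated by the entries of $\mu$ and by $\bar I_1,\dots,\bar I_{n-1}$.*

*Proof.* For dominant $\nu$ we have
$$\mathcal B_\nu=\mathbb C[\mathfrak m]\,\mathbb C[\mathfrak t]\,I_\nu.$$
This is proved in [GR, proof of Lemma 3.6.2]; see also [Bro1]. Here $\mathbb C[\mathfrak t]$ is generated by the diagonal entries $\tau_j$ of $b$. Averaging over $W_\nu$ gives $\mathcal B_\nu^{W_\nu}=\mathbb C[\mathfrak m]\,\mathbb C[\mathfrak t]^{W_\nu}I_\nu$.

The wedge of the first $i$ columns of $g$ is an eigenvector for the action of $\mu^m\in\mathfrak{gl}_n$ on $\Lambda^i\mathbb C^n$. Its eigenvalue is $\tau_1^m+\dots+\tau_i^m$. Hence
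$$(\tau_1^m+\dots+\tau_i^m)\,I_i\subset\mathbb C[\mathfrak m]\,I_i.$$
These partial power sums, for the indices $i$ with $\nu_i>0$, generate $\mathbb C[\mathfrak t]^{W_\nu}$ over $\mathbb C[\mathfrak t]^W=\mathbb C[\mathfrak m]^M$. Therefore $\mathcal B_\nu^{W_\nu}=\mathbb C[\mathfrak m]\,I_\nu$.

A $W$-invariant is determined by its components in the spaces $\mathcal B_\nu^{W_\nu}$ with $\nu$ dominant. Every element of $\mathcal B_\nu^{W_\nu}$ is the $\nu$-component of an element of $\mathbb C[\mathfrak m]\prod_i\bar I_i^{\,\nu_i}$. The other components of such an element have weights smaller than $\nu$. Induction on the height of $\nu$ finishes the proof. ∎

It remains to show that (12) is an equality. The ring $\mathbb C[Y]$ contains the entries of $\mu$. By (6) and (7), the coordinates on the summand $\Lambda^i\mathbb C^n\subset\Sigma$ of weight $i(n-i)$ do not all vanish on $Y$. So $\mathbb C[Y]$ contains a copy of $(\Lambda^i\mathbb C^n)^*$ in degree $i(n-i)$.

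In Lemma 5.4, the entries of $\mu$ have degree 2, and the centre of $M$ acts trivially on them. The modules $\bar I_j$ have distinct nontrivial central characters. Their degrees are $3,4,3$ for $n=4$, and $4,6,6,4$ for $n=5$. So the part of $\mathcal B^W$ of degree $i(n-i)$ with the central character of $(\Lambda^i\mathbb C^n)^*$ is exactly $\bar I_i$.

Hence $\mathbb C[Y]$ contains every $\bar I_i$, and $\mathbb C[Y]=\mathcal B^W$. This ring is normal because $\mathcal X$ is smooth. The last assertion of Theorem B follows from the smoothness of $G\times Y\to\overline{\mathcal O}$. ∎
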